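\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.3in, right=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{rmk}[mydef]{Remark}

\theoremstyle{plain}
\newtheorem*{inthm}{Theorem}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}

\newcommand{\fun}{\mathbb{F}_1}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\nice}{\mathrm{nice}}
\newcommand{\Rep}{\operatorname{Rep}}

\numberwithin{equation}{section}

\begin{document}

\title{A Fourier transform for Hall algebras of quivers over $\fun$}
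\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hall algebra $H_Q$ of representations of a finite quiver $Q$ over $\fun$ depends only on the underlying graph of $Q$. This answers a question of Szczesny, which Jun and Sistko had settled for trees. The isomorphism is an explicit signed sum over subquivers of the coefficient quiver. It is defined over $\ZZ$, respects the Hopf structure and the grading, and allows loops, multiple arrows and oriented cycles. It descends to the Hall algebra of representations of finite nice length.

For nilpotent representations the answer is different. All orientations give retracts of a single Hopf algebra, but we exhibit two orientations of a three-vertex graph whose nilpotent Hall algebras are not isomorphic, even as ungraded Hopf algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver. A representation of $Q$ over $\fun$ assigns a finite set to each vertex and a partially defined injection to each arrow. Szczesny \cite{Sz} attached to these representations a graded, connected, cocommutative Hopf algebra $H_Q$, their Hall algebra. In this paper we determine what happens to $H_Q$ when arrows of $Q$ are reversed. We first recall the situation over finite fields and the known results over $\fun$, and then state our theorems.

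\subsection{Hall algebras and orientation}

The Hall algebra of $\Rep(Q,\mathbb{F}_q)$ has a basis indexed by isomorphism classes, and its structure constants count subrepresentations. Ringel \cite{R} discovered that it is closely related to the positive half of a quantized enveloping algebra, which is an invariant of the underlying graph of $Q$. In fact the whole twisted Hall algebra is such an invariant. The reason is that reversing an arrow replaces a space of matrices by its dual, and the Fourier transform on that space respects the Hall product. This idea appears in the work of Lusztig \cite{L}, and was carried out for the full Hall algebra by Sevenhant and Van den Bergh \cite{SV}. At a sink or a source one can also compare orientations by means of reflection functors.

\subsection{The question over $\fun$}

Neither method applies over $\fun$. Partial injections do not form an abelian group, so there are no characters to sum against, and the usual definition of a reflection functor requires adding maps. The dependence of the Hall algebra on the orientation was raised as a question in \cite{Sz} and taken up by Jun and Sistko in \cite[Section 6]{JS2}, both for $H_Q$ and for the Hall algebra $H_{Q,\nil}$ of nilpotent representations. These two algebras coincide when $Q$ has no oriented cycles.

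Let $\n_Q$ and $\n_{Q,\nil}$ denote the Lie algebras of primitive elements. The following is proved in \cite[Theorem F]{JS2} for quivers $Q,Q'$ with the same underlying graph.
\begin{itemize}
\item If the graph is a tree, then $\n_{Q}\simeq \n_{Q'}$.
\item If the graph is a cycle and $Q'$ is cyclically oriented, then $\n_{Q,\nil}$ is a central extension of $\n_{Q',\nil}$.
\end{itemize}
Trees and cycles are the quivers of bounded representation type over $\fun$ \cite{JS1}, for which the indecomposables can be listed. Quivers with one cycle are studied further in \cite{JKS}. We are not aware of a comparison of orientations for general quivers.

\subsection{Summary of main results}

For a set $R$ of arrows, let $Q^R$ be the quiver obtained by reversing the arrows in $R$. The inverse of a partial injection is a partial injection, so a representation $M$ of $Q$ gives a representation $M^R$ of $Q^R$. This bijection does not respect the Hall product, and in general no choice of signs will make it do so (Section \ref{sec:kronecker}). We instead define
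\[
(\Phi_R f)(M^R)=\sum_{N}(-1)^{r(N)}f(N).
\]
Here $N$ runs over the representations obtained by deleting some edges lying over $R$ from the coefficient quiver of $M$, and $r(N)$ is the number of edges over $R$ which remain.

\begin{inthm}[Theorem \ref{thm:main}]
For every finite quiver $Q$ and every set of arrows $R$, the map $\Phi_R\colon H_Q\to H_{Q^R}$ is an isomorphism of graded Hopf algebras over $\ZZ$. These isomorphisms are compatible with composition. In particular, $H_Q$ and $\n_Q$ depend only on the underlying graph of $Q$.
\end{inthm}

The proof is elementary and uses no classification of indecomposables. The vanishing of the alternating sum over the subsets of a non-empty set plays the part of the orthogonality of characters in \cite{L,SV}. The underlying device, writing an inequality as the complement of the opposite strict inequality, is familiar from the theory of $P$-partitions \cite{St}.

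The transform descends to any class of representations which is closed under direct sums and under deleting vertices and edges. It follows that the Hall algebra $H_Q^{\nice}$ introduced in \cite{JS2} is independent of the orientation. So is the kernel of Szczesny's homomorphism from the positive part of the Kac--Moody enveloping algebra to $H_Q$ (Corollaries \ref{cor:classes} and \ref{cor:kernel}).

\begin{inthm}[Theorems \ref{thm:retract}, \ref{thm:nil} and \ref{thm:example}]
Let $Q$ and $Q'$ be orientations of the same finite graph.
\begin{enumerate}
\item $H_{Q',\nil}$ is a retract of $H_Q$ as a graded Hopf algebra.
\item Suppose that $Q$ is acyclic, or that the cycles of the graph are pairwise vertex-disjoint. Then $H_{Q,\nil}\simeq H_{Q',\nil}$ as graded Hopf algebras if and only if the same cycles of the graph are oriented in $Q$ and in $Q'$.
\item There is an example with three vertices in which $\n_{Q,\nil}$ and $\n_{Q',\nil}$ are not isomorphic as Lie algebras.
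\end{enumerate}
\end{inthm}

For the nilpotent algebras of a general graph we give one sufficient and one necessary condition for a graded isomorphism, but not a complete classification.

\section{Representations over $\fun$ and their Hall algebras}

In this section we review the definitions of \cite{Sz}, in the language of coefficient quivers used in \cite{JS1,JS2}.

\subsection{Coefficient quivers}

Let $Q=(I,\Omega,s,t)$ be a finite quiver, with vertex set $I$ and arrow set $\Omega$. Loops and multiple arrows are allowed. We omit the base points of vector spaces over $\fun$, and identify a linear map over $\fun$ with its graph.

\begin{mydef}
A \emph{representation} $M$ of $Q$ over $\fun$ consists of a finite set $X=\bigsqcup_{i\in I}X_i$ together with, for each $a\in\Omega$, a subset $m_a\subset X_{s(a)}\times X_{t(a)}$ on which both projections are injective. Its \emph{dimension vector} is $(|X_i|)_{i\in I}$.
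\end{mydef}

We regard a pair $(x,y)\in m_a$ as an \emph{edge of color $a$} from $x$ to $y$, and the elements of $X_i$ as vertices of color $i$. The resulting colored quiver is the \emph{coefficient quiver} of $M$, and we do not distinguish it from $M$. Isomorphisms are color-preserving isomorphisms of quivers. Direct sums are disjoint unions, so the indecomposable representations are the connected ones. We write $S_i$ for the representation with one vertex, of color $i$, and no edges.

For $A\subset X$, let $M|_A$ be the full subquiver on $A$. We call $A$ \emph{closed} in $M$ if no edge goes from $A$ to $X\setminus A$. The subrepresentations of $M$ are the $M|_A$ with $A$ closed, and the corresponding quotient is $M|_{X\setminus A}$. A representation is \emph{nilpotent} if its coefficient quiver has no oriented cycle.

\subsection{The Hall algebra}

Let $H_Q$ be the group of finitely supported $\ZZ$-valued functions on the set of isomorphism classes of representations. It has a basis of characteristic functions $\delta_M$ and is graded by dimension vector. Each graded piece has finite rank. The word \emph{graded} will always refer to this grading.

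Identify $H_Q\otimes H_Q$ with the finitely supported functions on pairs of isomorphism classes. The product and coproduct are
\begin{align}
(f\bullet g)(M)&=\sum_{A\text{ closed in }M} f(M|_{X\setminus A})\,g(M|_A), \label{eq:product}\\
\Delta(f)(M,N)&=f(M\oplus N). \label{eq:coproduct}
\end{align}
The unit is $\delta_0$, and the counit is evaluation at the zero representation.

By \cite{Sz}, $H_Q\otimes\CC$ is a graded, connected, cocommutative Hopf algebra. By the Milnor--Moore theorem it is the enveloping algebra of its Lie algebra $\n_Q$ of primitive elements, which is spanned by the $\delta_M$ with $M$ connected. The operations \eqref{eq:product} and \eqref{eq:coproduct} preserve integrality, so $H_Q$ is a graded connected bialgebra, and hence a Hopf algebra, over $\ZZ$.

We call a representation \emph{saturated} if every $m_a$ is the graph of a bijection $X_{s(a)}\to X_{t(a)}$.

\begin{lem}\label{lem:central}
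If $Z$ is saturated, then $\delta_Z$ is central in $H_Q$.
\end{lem}

\begin{proof}
Suppose that $M|_A\simeq Z$. Each vertex of $A$ already has, inside $A$, an outgoing and an incoming edge of every color which its own color permits. Hence no edge of $M$ joins $A$ and $X\setminus A$ in either direction, and both sets are closed. Both $(f\bullet\delta_Z)(M)$ and $(\delta_Z\bullet f)(M)$ are therefore equal to the sum of $f(M|_{X\setminus A})$ over all $A\subset X$ with $M|_A\simeq Z$.
\end{proof}

\subsection{Monotone classes}

\begin{mydef}
A class $\C$ of representations of $Q$ is \emph{monotone} if it contains $0$ and is closed under isomorphisms, under direct sums, and under passing to subquivers of the coefficient quiver, full or not.
\end{mydef}

If $\C$ is monotone, then formulas \eqref{eq:product} and \eqref{eq:coproduct} make sense for functions defined only on $\C$. We obtain a graded Hopf algebra $H_{\C}$, and restriction of functions is a surjective map of Hopf algebras $H_Q\to H_{\C}$.

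\begin{myeg}
The nilpotent representations form a monotone class. We denote its Hall algebra by $H_{Q,\nil}$, and the primitive part of $H_{Q,\nil}\otimes \CC$ by $\n_{Q,\nil}$.
\end{myeg}

\begin{myeg}\label{eg:nice}
Following \cite{JS2}, which builds on \cite{Ha}, a representation has \emph{finite nice length} if there are functions $\partial_0,\dots,\partial_k\colon X\to\ZZ$ which together separate the points of $X$ and satisfy the following condition for every $j$. Whenever $x\to y$ and $x'\to y'$ are edges of the same color with $\partial_l(x)=\partial_l(x')$ and $\partial_l(y)=\partial_l(y')$ for all $l<j$, we have
\[
\partial_j(y)-\partial_j(x)=\partial_j(y')-\partial_j(x').
\]
Such a sequence restricts to any subquiver. For a direct sum, one takes the characteristic function of one summand, followed by the sequences of the two summands, the shorter one being padded with zeros. The class is therefore monotone. Its Hall algebra is the algebra $H_Q^{\nice}$ of \cite{JS2}.
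\end{myeg}

\section{The Fourier transform}

In this section we construct the transform and prove the main theorem.

\subsection{Definition and inversion}

Fix $R\subset\Omega$, and let $Q^R$ be the quiver obtained by exchanging $s(a)$ and $t(a)$ for all $a\in R$. An \emph{$R$-edge} is an edge whose color lies in $R$. For a representation $M$ of $Q$, let $r(M)$ be its number of $R$-edges, and let $M^R$ be the representation of $Q^R$ obtained by reversing them. The map $M\mapsto M^R$ is a bijection which respects isomorphisms, direct sums and dimension vectors.

We write $N\preceq M$ if $N$ is obtained from $M$ by deleting a set of $R$-edges, possibly empty, and keeping all the vertices. There are $2^{r(M)}$ such $N$, each of which is a representation of $Q$. They are counted separately even when they are isomorphic.

\begin{mydef}
The \emph{Fourier transform along $R$} is the linear map $\Phi_R\colon H_Q\to H_{Q^R}$ given by
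\begin{equation}\label{eq:fourier}
(\Phi_R f)(M^R)=\sum_{N\preceq M}(-1)^{r(N)}f(N).
\end{equation}
\end{mydef}

The right hand side depends only on the isomorphism class of $M$. The map preserves the grading, and hence finiteness of support. In terms of the standard bases,
\begin{equation}\label{eq:delta}
\Phi_R(\delta_N)=(-1)^{r(N)}\sum_{[M]}\#\{N'\preceq M \mid N'\simeq N\}\;\delta_{M^R}.
\end{equation}

\begin{lem}\label{lem:composition}
For $R,R'\subset\Omega$ we have $\Phi_{R'}\circ\Phi_R=\Phi_{R\triangle R'}$, where $\triangle$ denotes symmetric difference. In particular, $\Phi_R\colon H_Q\to H_{Q^R}$ is bijective, with inverse $\Phi_R\colon H_{Q^R}\to H_Q$.
\end{lem}

\begin{proof}
Use the bijections $M\mapsto M^R$ to identify all the groups $H_{Q^R}$ with $H_Q$. For a single arrow $a$, the operator $\Phi_{\{a\}}$ replaces $m_a$ by each of its subsets $n_a$, with sign $(-1)^{|n_a|}$, and leaves the other colors alone. These operators commute, and $\Phi_R=\prod_{a\in R}\Phi_{\{a\}}$. Each is an involution, since for $l_a\subset m_a$
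\[
\sum_{l_a\subset n_a\subset m_a}(-1)^{|n_a|+|l_a|}=
\begin{cases}1 & \text{if } l_a=m_a,\\ 0&\text{otherwise.}\end{cases}
\]
The lemma follows.
\end{proof}

\subsection{Compatibility with the Hall product}

\begin{prop}\label{prop:product}
For all $f,g\in H_Q$ we have $\Phi_R(f\bullet g)=\Phi_R(f)\bullet\Phi_R(g)$.
\end{prop}

\begin{proof}
Let $M$ be a representation of $Q$ with vertex set $X$. For $A\subset X$, put $B=X\setminus A$. Exchanging the order of summation gives
\[
\Phi_R(f\bullet g)(M^R)=\sum_{A\subset X}\Sigma_A,
\qquad
\Sigma_A=\sum_{\substack{N\preceq M\\ A\text{ closed in }N}}(-1)^{r(N)}f(N|_B)\,g(N|_A).
\]
Fix $A$, and consider the following three sets of edges of $M$:
\begin{itemize}
\item $D$, the edges from $A$ to $B$ which are not $R$-edges;
\item $E^{+}$, the $R$-edges from $A$ to $B$;
\item $E^{-}$, the $R$-edges from $B$ to $A$.
\end{itemize}
The edges from $A$ to $B$ in $M^R$ are those of $D$ and the reverses of those of $E^-$. Thus $A$ is closed in $M^R$ if and only if $D=E^-=\emptyset$.

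To choose $N\preceq M$ is to choose independently
\[
N_A\preceq M|_A,\qquad N_B\preceq M|_B,\qquad F^{+}\subset E^{+},\qquad F^{-}\subset E^{-},
\]
where $N_A=N|_A$, $N_B=N|_B$, and $F^{\pm}$ is the set of edges of $E^\pm$ which are kept. We have
\[
r(N)=r(N_A)+r(N_B)+|F^+|+|F^-|.
\]
The set $A$ is closed in $N$ if and only if $D=F^+=\emptyset$. So $\Sigma_A=0$ if $D\neq\emptyset$. If $D=\emptyset$, then
\[
\Sigma_A=\Big(\sum_{F^-\subset E^-}(-1)^{|F^-|}\Big)
\Big(\sum_{N_B\preceq M|_B}(-1)^{r(N_B)}f(N_B)\Big)
\Big(\sum_{N_A\preceq M|_A}(-1)^{r(N_A)}g(N_A)\Big).
\]
The first factor is $1$ if $E^-=\emptyset$ and $0$ otherwise. Hence $\Sigma_A$ vanishes unless $A$ is closed in $M^R$, in which case
\[
\Sigma_A=(\Phi_Rf)(M^R|_B)\,(\Phi_Rg)(M^R|_A).
\]
Summing over $A$ gives $(\Phi_R f\bullet\Phi_R g)(M^R)$.
\end{proof}

We can now prove our main result.

\begin{mythm}\label{thm:main}
Let $Q$ be a finite quiver and $R$ a set of arrows of $Q$.
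\begin{enumerate}
\item The map $\Phi_R\colon H_Q\to H_{Q^R}$ is an isomorphism of graded Hopf algebras over $\ZZ$, and $\Phi_{R'}\circ\Phi_R=\Phi_{R\triangle R'}$ for every set of arrows $R'$.
\item It induces an isomorphism of graded Lie algebras $\n_Q\simeq\n_{Q^R}$.
\end{enumerate}
\end{mythm}

\begin{proof}
By Lemma \ref{lem:composition} and Proposition \ref{prop:product}, $\Phi_R$ is bijective and multiplicative. It is the identity in degree zero, so it preserves the unit and the counit. The representations $N\preceq M_1\oplus M_2$ are precisely the $N_1\oplus N_2$ with $N_1\preceq M_1$ and $N_2\preceq M_2$. Therefore
\begin{align*}
\Delta(\Phi_Rf)(M_1^R,M_2^R)
&=\sum_{N_1\preceq M_1}\ \sum_{N_2\preceq M_2}(-1)^{r(N_1)+r(N_2)}f(N_1\oplus N_2)\\
&=\big((\Phi_R\otimes\Phi_R)\Delta (f)\big)(M_1^R,M_2^R).
\end{align*}
Thus $\Phi_R$ is an isomorphism of bialgebras, and hence of Hopf algebras. Part (2) follows by extending scalars and taking primitive elements.
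\end{proof}

\subsection{Consequences}

For a monotone class $\C$, the class $\C^R=\{M^R\mid M\in\C\}$ is again monotone.

\begin{cor}\label{cor:classes}
For every monotone class $\C$, the map $\Phi_R$ induces an isomorphism of graded Hopf algebras $H_{\C}\simeq H_{\C^R}$. In particular, $H_Q^{\nice}\simeq H_{Q^R}^{\nice}$.
\end{cor}

\begin{proof}
If $M\in\C$ and $N\preceq M$, then $N\in\C$. By \eqref{eq:fourier}, $\Phi_R$ takes functions vanishing on $\C$ to functions vanishing on $\C^R$. The same argument applies to its inverse, so $\Phi_R$ descends to an isomorphism of the quotients.

The condition in Example \ref{eg:nice} is unchanged when all the edges of one color are reversed. Hence $M$ has finite nice length if and only if $M^R$ does.
\end{proof}

Suppose now that $Q$ has no loops. Let $\n_+$ be the positive part of the Kac--Moody algebra of its underlying graph, with Chevalley generators $e_i$. Szczesny \cite{Sz} shows that $e_i\mapsto\delta_{S_i}$ defines a map of Hopf algebras $\rho_Q\colon U(\n_+)\to H_Q\otimes\CC$.

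\begin{cor}\label{cor:kernel}
If $Q$ has no loops, then $\Phi_R\circ\rho_Q=\rho_{Q^R}$. In particular, the ideal $\ker\rho_Q$ does not depend on the orientation.
\end{cor}

\begin{proof}
In the absence of loops, $S_i$ is the only representation with its dimension vector. So $\Phi_R(\delta_{S_i})=\delta_{S_i}$, and the two maps agree on generators.
\end{proof}

\section{Nilpotent representations}

Reversing edges may create or destroy oriented cycles, so $\Phi_R$ need not descend to the nilpotent Hall algebras. In this section we describe what can be said instead.

\subsection{A common source for all orientations}

\begin{mythm}\label{thm:retract}
Let $Q$ and $Q'$ be orientations of the same graph. There are maps of graded Hopf algebras
\[
H_{Q',\nil}\longrightarrow H_Q\longrightarrow H_{Q',\nil}
\]
whose composition is the identity. Moreover $\n_Q\simeq\n_{Q',\nil}\ltimes\mathfrak{j}$, where $\mathfrak{j}\subset \n_{Q'}$ is the ideal spanned by the connected non-nilpotent representations of $Q'$.
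\end{mythm}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $Q=Q'$. The second map is restriction of functions, and the first is extension by zero.

If $A$ is closed in $M$, then any oriented cycle of $M$ lies either in $A$ or in its complement. So an extension of nilpotent representations is nilpotent, and extension by zero is multiplicative. It respects the coproduct because a direct sum is nilpotent exactly when both summands are. The statement about Lie algebras follows by taking primitive elements.
\end{proof}

\subsection{Comparing two orientations}

Recall that two vertices of a quiver lie in the same \emph{strong component} if each can be reached from the other along an oriented path. Among the cycles of a graph we include the loops and the pairs of parallel edges.

\begin{prop}\label{prop:conditions}
Let $Q$ be a quiver and $R$ a set of arrows.
\begin{enumerate}
\item Suppose that $Q$ and $Q^R$ have the same strong components, and that $R$ contains all or none of the arrows inside each component. Then $\Phi_R$ induces an isomorphism $H_{Q,\nil}\simeq H_{Q^R,\nil}$.
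\item Suppose that $H_{Q,\nil}\simeq H_{Q^R,\nil}$ as graded groups. Then for every $J\subset I$, the full subquiver of $Q$ on $J$ is acyclic if and only if that of $Q^R$ is.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The colors along an oriented cycle of $M$ form a closed oriented walk in $Q$, which lies inside one strong component. So either all the edges of the cycle are reversed in $M^R$, or none is. In both cases it remains an oriented cycle. The same holds with $Q$ and $Q^R$ exchanged. Thus $M$ is nilpotent if and only if $M^R$ is, and Corollary \ref{cor:classes} applies.

(2) Let $\Omega_J$ be the set of arrows with both ends in $J$, and consider the dimension vector equal to $1$ on $J$ and $0$ elsewhere. Its isomorphism classes of representations correspond to the subsets of $\Omega_J$, and the nilpotent ones to the subsets containing no oriented cycle. This graded piece of $H_{Q,\nil}$ therefore has rank $2^{|\Omega_J|}$ if and only if the full subquiver on $J$ is acyclic.
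\end{proof}

\begin{mythm}\label{thm:nil}
Let $Q$ and $Q'$ be orientations of a graph $\Gamma$. Suppose that $Q$ is acyclic, or that distinct cycles of $\Gamma$ have no common vertex. Then $H_{Q,\nil}\simeq H_{Q',\nil}$ as graded Hopf algebras if and only if the same cycles of $\Gamma$ are oriented in $Q$ and in $Q'$.
\end{mythm}

\begin{proof}
Write $Q'=Q^R$, and suppose first that $Q$ is acyclic. If $Q'$ is acyclic too, then all representations of both quivers are nilpotent, and Theorem \ref{thm:main} applies. The converse is Proposition \ref{prop:conditions}(2) with $J=I$.

Suppose next that the cycles of $\Gamma$ are vertex-disjoint. Each cycle is then a full subgraph, so the condition is necessary by Proposition \ref{prop:conditions}(2). The strong components containing an arrow are exactly the oriented cycles. If a cycle is oriented in both $Q$ and $Q^R$, then $R$ contains all of its arrows or none. The condition is therefore sufficient by Proposition \ref{prop:conditions}(1).
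\end{proof}

\section{Examples}

\subsection{Trees}

If $Q$ is a tree, then its connected representations are its connected subquivers \cite[Theorem 5]{Sz}. Suppose that $N$ is connected and $N\preceq M$. Then $N$ and $M$ are trees on the same vertex set, so $N=M$. Formula \eqref{eq:delta} becomes
\[
\Phi_R(\delta_N)=(-1)^{r(N)}\delta_{N^R},
\]
and we recover \cite[Theorem F(1)]{JS2}.

\subsection{The Jordan quiver}

Let $Q$ have one vertex and one loop $a$, and let $R=\{a\}$. Then $Q^R=Q$, so $\Phi_R$ is an automorphism of $H_Q$. The connected representations are the oriented paths $P_n$ and the oriented cycles $C_n$ on $n\geq1$ vertices, and
\[
\Phi_R(\delta_{P_n})=(-1)^{n-1}(\delta_{P_n}+n\,\delta_{C_n}),\qquad
\Phi_R(\delta_{C_n})=(-1)^n\delta_{C_n}.
\]
By \cite{Sz}, $H_{Q,\nil}\otimes\CC$ is the algebra of symmetric functions, with $\delta_{P_n}$ corresponding to the power sum $p_n$. On this quotient $\Phi_R$ is the classical involution $\omega$.

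\subsection{The Kronecker quiver and cycles}\label{sec:kronecker}

Let $Q$ have two arrows $a,b\colon1\to2$, and let $R=\{b\}$. We label representations of dimension vector $(1,1)$ by their sets of edges. Then
\[
[\delta_{S_1},\delta_{S_2}]=\delta_{a}+\delta_{b}+\delta_{ab}\ \text{ in }H_Q,
\qquad
[\delta_{S_1},\delta_{S_2}]=\delta_{a}-\delta_{b}\ \text{ in }H_{Q^R}.
\]
The numbers of terms differ, so no map of the form $\delta_M\mapsto c_M\delta_{M^R}$ is an isomorphism. The Fourier transform is given by
\[
\delta_a\mapsto\delta_a+\delta_{ab},\qquad \delta_b\mapsto-\delta_b,\qquad \delta_{ab}\mapsto-\delta_{ab},
\]
and it does carry the first bracket to the second.

More generally, let $Q$ be an acyclic orientation of a cycle, and $Q'$ a cyclic orientation. A connected non-nilpotent representation of $Q'$ is a single oriented cycle, and so is saturated. By Lemma \ref{lem:central}, the ideal $\mathfrak{j}$ of Theorem \ref{thm:retract} is central, and
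\[
\n_{Q,\nil}=\n_Q\simeq\n_{Q',\nil}\times\mathfrak{j}.
\]
Thus $\n_{Q,\nil}$ is a \emph{split} central extension of $\n_{Q',\nil}$, which sharpens \cite[Theorem F(2)]{JS2}.

\subsection{Non-isomorphic nilpotent Hall algebras}

The obstruction in Proposition \ref{prop:conditions}(2) uses the grading. Our last example does not.

\begin{mythm}\label{thm:example}
Let $Q$ have vertices $1,2,3$ and arrows $a,b\colon1\to2$ and $c\colon3\to1$. Let $Q'$ be obtained by reversing $b$. Then $\n_{Q,\nil}$ has non-zero center, while $\n_{Q',\nil}$ has zero center. In particular, $H_{Q,\nil}\otimes\CC$ and $H_{Q',\nil}\otimes\CC$ are not isomorphic as Hopf algebras.
\end{mythm}

\begin{proof}
The representation of $Q$ with dimension vector $(1,1,1)$ and all three edges is connected, nilpotent and saturated. By Lemma \ref{lem:central} it gives a non-zero central element of $\n_{Q,\nil}$.

We next describe $\n_{Q',\nil}$. In a nilpotent representation of $Q'$, the vertices of colors $1,2$ and the edges of colors $a,b$ form a disjoint union of oriented paths. A vertex of color $3$ meets at most one edge. So a connected nilpotent representation is either $S_3$, or an oriented path whose colors alternate between $1$ and $2$, with a leaf of color $3$ attached to some of its vertices of color $1$. We read such a path as a word, writing $x$ for a vertex of color $1$ without a leaf, $x'$ for one with a leaf, and $y$ for a vertex of color $2$. The words which occur are the non-empty ones in which letters from $\{x,x'\}$ alternate with $y$.

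Let $u$ and $v$ be two such words. Their vertices of color $3$ are all in use, so the only edge which can be added from $u$ to $v$ joins the last letter of $u$ to the first letter of $v$. It follows that
\begin{equation}\label{eq:words}
[\delta_u,\delta_v]=\delta_{uv}-\delta_{vu},
\end{equation}
where $\delta_w=0$ if $w$ is not alternating.

The center is graded, so let $z\neq0$ be a homogeneous central element. It is not a multiple of $\delta_{S_3}$, since $[\delta_{S_3},\delta_x]=\delta_{x'}$. Hence $z=\sum_wc_w\delta_w$, where the words $w$ have a common length $L\geq1$. Fix $w$ with $c_w\neq0$.

Let $u$ be a word of length at least $L$ such that $wu$ is alternating. By \eqref{eq:words}, the term $c_w\delta_{wu}$ of $[z,\delta_u]=0$ can only be cancelled by a term indexed by a word of the form $u\widetilde{w}$. So $w$ is an initial segment of $u$.

If $w$ ends in $y$, take $u=(xy)^L$ and $u=(x'y)^L$. Then the first letter of $w$ is both $x$ and $x'$, a contradiction. If $w$ ends in $x$ or $x'$, take $u=(yx)^L$ and $u=(yx')^L$. Then $w$ begins with $y$, so it has a second letter, which is both $x$ and $x'$. This is again a contradiction, and the center is zero.

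The last assertion follows because an isomorphism of Hopf algebras preserves primitive elements.
\end{proof}

\end{document}
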